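\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Laz}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\MR}{M\R}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\uH}{\underline{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
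\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[Real Cobordism of Real Flag Varieties]{Real Cobordism, Rost Motives, and Algebraic Cycles on Real Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the algebraic cobordism ring of any projective homogeneous variety over $\R$ is isomorphic to the Real cobordism ring of its space of complex points. With $2$-primary coefficients the isomorphism extends to every bidegree in which motivic cobordism can be nonzero, and to stable cohomotopy. It follows that an equivariant cohomology class on such a variety is algebraic if and only if it lifts to Real cobordism. We compute the defect of the real integral Hodge conjecture for these varieties in every codimension, and determine exactly which of them satisfy it. The same results hold for real forms of smooth projective toric varieties, for which the conjecture turns out to be true in all codimensions.
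\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An integral Hodge conjecture for real varieties is formulated by Benoist--Wittenberg in \cite{BW1}. It proposes a description of the algebraic classes in the equivariant cohomology of $X(\C)$. Like its complex counterpart it is true for some varieties and false for others, and the positive results of \cite{BW1,BW2} mainly concern divisors, zero-cycles and one-cycles. For a complex flag variety the Bruhat decomposition answers every such question. A real form of a flag variety need not have a cell decomposition, and the conjecture already fails for anisotropic quadrics of large dimension (see \cite[\S 2]{BW1}, \cite{Y3}). This paper has two aims. The first is to decide the conjecture for every real flag variety and in every codimension. The second is to show that all of its failures disappear when cohomology is replaced by Landweber's Real cobordism $\MR$.

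In Section \ref{sec:motives} we show that whether a real flag variety has a point over a field $F$ depends only on the level of $F$. For the exceptional groups this rests on Semenov's answer \cite{Sem} to Serre's question on the compact form of $E_8$. Karpenko's theory of upper motives \cite{Kar1,Kar2} then shows that the motive of a real flag variety is a sum of Tate twists of $\Spec\R$, $\Spec\C$, and the Rost motives of the symbols $\{-1,\dots,-1\}$ (Theorem \ref{thm:decomp}). For quadrics this is due to Rost \cite{Rost}. Splitting patterns of semisimple groups have been studied over general fields in \cite{KR,PS}, and Chow rings of complete flag varieties over $\R$ are considered in \cite[\S 9]{Y2}.

In Section \ref{sec:adams} we prove our main result, Theorem \ref{thm:main}. For a real flag variety $X$, or a real form of a smooth projective toric variety, equivariant realization gives isomorphisms
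\begin{align*}
 \Omega^{q}(X)&\xrightarrow{\ \cong\ } \MR^{2q,q}(X(\C)) &&\text{for all } q,\\
 \MGL^{p,q}(X;\Z/2^r)&\xrightarrow{\ \cong\ } \MR^{p,q}(X(\C);\Z/2^r) &&\text{for all } p\le 2q,
\end{align*}
and the same is true for completed stable cohomotopy when $p\le 2q+1$. In particular the Chow ring of $X$ is the topological invariant $\MR^{2*,*}(X(\C))\otimes_{\Laz}\Z$. In other words, the real analogue of Totaro's refined cycle map \cite{Tot} is bijective.

The range above does not depend on $\dim X$, in contrast with the Lichtenbaum--Quillen theorem for general real varieties \cite{KW,RO}. For the stable cohomotopy of a point, comparison theorems are proved in \cite{DI,BGI}, and the realization of cellular spectra is described in \cite{BS}. The varieties considered here are usually not cellular. As in the proof of the Lichtenbaum--Quillen theorem in \cite{HV2}, we use a spectral sequence to reduce to the cycle map into Bredon cohomology. Here that map is \emph{not} surjective in the relevant range. The main point (Proposition \ref{prop:koszul}) is that its cokernel is, in this range, free over suitable exterior algebras of Milnor operations, and so contributes nothing to cobordism. The input is Yagita's computation \cite{Y1} of the motivic cohomology of Rost motives, and the use of Milnor operations to pass from cohomology to cobordism goes back to the same paper. The algebraic cobordism of Pfister quadrics is computed by Vishik--Yagita \cite{VY}, and a connection between Pfister quadrics and Real cobordism appears in work of Hu--Kriz \cite{HK2}.

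Finally, in Section \ref{sec:hodge} we turn to the real integral Hodge conjecture. Theorem \ref{thm:defect} computes its defect in each codimension, and Theorem \ref{thm:class} gives the resulting classification. Suppose that $X$ is a flag variety of a semisimple real group $G$ acting with finite kernel, and let $\omega$ be the generator of $H^1(\Z/2,\Z/2)$. Then the conjecture fails for $X$ if and only if $\omega^7$ is nonzero on $X(\C)$ and the anisotropic kernel of $G$ has a simple factor of type
\[
 SO(n)\ (n\ge 9),\quad SU(n)\ (n\ge 5),\quad Sp(n)\ (n\ge 3),\quad F_4,\ E_6,\ E_7,\ E_8 .
\]
It always holds for cycles of dimension at most four. Topological obstructions to the algebraicity of classes on real varieties are studied by Benoist in \cite{Ben}. Corollary \ref{cor:lift} shows that on flag varieties, lifting to Real cobordism is the only obstruction. Two appendices collect the facts on Milnor operations and on completions that we use.

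\subsection{Notation}
We write $\Gamma=\mathrm{Gal}(\C/\R)$. A \emph{flag variety} of a connected semisimple real group $G$ is a smooth projective $G$-variety $X$ such that $G(\C)$ acts transitively on $X(\C)$. It is the variety of parabolic subgroups of $G$ of some type. It need not have a real point. The \emph{anisotropic kernel} of $G$ is the derived group of the centralizer of a maximal split torus. It is a compact semisimple group.

Chow motives are taken with coefficients in $\F_2$. The motive of $X$ is $M(X)$, and $M\{j\}=M(j)[2j]$. We write $\Omega^*$ for the algebraic cobordism of Levine--Morel and $\Laz$ for the Lazard ring. For smooth $X$ we have $\Omega^q(X)=\MGL^{2q,q}(X)$ by \cite{Lev} and $\Omega^*(X)\otimes_{\Laz}\Z=\CH^*(X)$ by \cite{LM}.

Equivariant theories are indexed in the motivic way. Thus $E^{p,q}$ is the cohomology in degree $(p-q)+q\sigma$, where $\sigma$ is the sign representation. A class of cohomological bidegree $(p,q)$, or homological bidegree $(-p,-q)$, has \emph{Chow degree} $2q-p$. Motivic cohomology and motivic cobordism of smooth varieties vanish in negative Chow degrees.

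We write $H$ for mod $2$ motivic cohomology, $\uH$ for Bredon cohomology with constant coefficients $\F_2$, and $H^*_\Gamma$ for Borel cohomology. One has $H^{**}(\Spec\R)=\F_2[\rho,\tau]$ with $\rho$ in bidegree $(1,1)$ and $\tau$ in bidegree $(0,1)$. The Chow degree of $\rho^a\tau^b$ is $a+2b$.

\section{Motives of Real Flag Varieties}\label{sec:motives}

In this section we determine the fields over which a real flag variety has a point, and we deduce a decomposition of its motive. We then do the same for the motives of toric varieties.

\subsection{Isotropy and the level}
The level $s(F)$ of a field $F$ is the least number of squares whose sum is $-1$. By Pfister's theorems it is a power of $2$ or infinite. For $k\geq 1$ let $\cF_k$ be the class of field extensions $F/\R$ with $s(F)\le 2^{k-1}$. Then $F\in\cF_k$ if and only if the quadratic form $2^k\langle 1\rangle$ is isotropic over $F$, and in that case it is hyperbolic. Let $\cF_\infty$ be the class of all extensions of $\R$. Let $P_k$ be the projective quadric
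\[
 x_0^2+x_1^2+\dots+x_{2^{k-1}}^2=0,
\]
and put $P_\infty=\Spec\R$. Note that $P_1=\Spec\C$. We have $P_k(F)\neq\emptyset$ exactly when $F\in\cF_k$. For finite $k$ the function field $\R(P_k)$ has level $2^{k-1}$, so the inclusions $\cF_1\subset\cF_2\subset\cdots\subset\cF_\infty$ are strict. See \cite{Sch} for these facts.

Let $G$ be a compact simple adjoint group. If $G$ is of type $SO(n)$ with $n\ge5$, or of type $SU(n)$ or $Sp(n)$ with $n\ge 2$, put $m=n$, $2n$ or $4n$ respectively, and let $k(G)=\lceil\log_2 m\rceil$. Put $k(G)=3$ in type $G_2$, and $k(G)=5$ in types $F_4$, $E_6$, $E_7$, $E_8$.

\begin{lemma}\label{lem:compact}
Let $G$ be a compact simple adjoint group and $k=k(G)$.
\begin{enumerate}
\item If $G_F$ is isotropic, then $F\in\cF_k$.
\item There is a class $\xi\in H^1(\R,G)$ such that the twisted group $G^\xi$ is isotropic and $\xi_F$ is trivial for every $F\in\cF_k$.
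\end{enumerate}
In particular $G_F$ is isotropic if and only if $F\in\cF_k$.
\end{lemma}

\begin{proof}
In the classical cases $G$ is the adjoint group of the hermitian form $h=n\langle1\rangle$ over $D=\R$, $\C$ or $\mathbb{H}$. The trace form of $h$ is $m\langle1\rangle$, and $2^{k-1}<m\le 2^k$. If $D_F$ is not a division algebra then $s(F)\le 2$, so $F\in\cF_k$. Otherwise $G_F$ is isotropic only if $h_F$, and hence $m\langle 1\rangle_F$, is isotropic. This proves (1).

Put $r=2^{k-1}/\dim_\R D$. This is an integer with $0<r<n$, and it is even if $D=\R$. The isotropic form $h'=r\langle-1\rangle\perp(n-r)\langle1\rangle$ therefore defines a class in $H^1(\R,U(h))$, or in $H^1(\R,SO(h))$ if $D=\R$. Let $\xi$ be its image in $H^1(\R,G)$. For $F\in\cF_k$ we have $2^{k-1}\langle1\rangle\cong2^{k-1}\langle-1\rangle$ over $F$, so $h_F$ and $h'_F$ have isometric trace forms. If $D_F$ is a division algebra, Jacobson's theorem \cite[Chapter 10, \S1]{Sch} gives $h_F\cong h'_F$. If it is not, any two nondegenerate hermitian forms of the same rank are isometric. Since $H^1(F,SO(h))\to H^1(F,O(h))$ has trivial kernel, this proves (2).

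In type $G_2$, the group $G$ is the automorphism group of the octonions $\mathbb{O}$, whose norm is $8\langle1\rangle$. It is isotropic over $F$ if and only if $\mathbb{O}_F$ is split, that is, $F\in\cF_3$. We take for $\xi$ the class of the split octonions.

For the remaining types we use the inclusions $F_4\subset E_6\subset E_7\subset E_8$ of compact simply connected groups. The compact $F_4$ is the automorphism group of the Albert algebra $J=\mathcal{H}_3(\mathbb{O},\langle1,1,1\rangle)$. The algebra $J'=\mathcal{H}_3(\mathbb{O},\langle1,1,-1\rangle)$ has isotropic automorphism group. By Springer's theorem, reduced Albert algebras are classified by their Pfister forms $f_3$ and $f_5$ \cite[Part I, \S22]{GMS}. The algebras $J$ and $J'$ have the same $f_3$, while $f_5(J)=32\langle1\rangle$ and $f_5(J')$ is hyperbolic. So $J_F\cong J'_F$ for $F\in\cF_5$. Let $\xi$ be the image of $[J']$ under $H^1(\R,F_4)\to H^1(\R,G)$. Then $G^\xi$ contains $\Aut(J')$, which gives (2).

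If $G_F$ is isotropic then so is the compact $E_8$ over $F$, so for (1) we may assume that $G$ has type $E_8$. Semenov \cite{Sem} proves that $G_F$ is split if and only if $F\in\cF_5$. (Sufficiency is due to Rost; see \cite{GS}.) It remains to see that $G_F$ is split as soon as it is isotropic. Let $G_0$ be the split group and $z\in H^1(\R,G_0)$ the class of $G$. Its Rost invariant lies in $H^3(\R,\Q/\Z(2))=\{0,(-1)^3\}$. It dies over a field of level $16$ and $(-1)^3$ does not, so it is zero. If $G_F$ is isotropic, then $z_F$ comes from a proper Levi subgroup of $G_0$, and by Hilbert's Theorem 90 from its derived group. This is a product of groups $SL_n$ and at most one split simply connected group of type $D_4,\dots,D_7$, $E_6$ or $E_7$, embedded with Rost multiplier $1$. The Rost invariant has trivial kernel for each of these groups \cite{Gar}. Hence $z_F$ is trivial.
\end{proof}

\begin{proposition}\label{prop:level}
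For each real flag variety $X$ there is a unique $k(X)\in\{2,3,\dots,\infty\}$ such that $X(F)\ne\emptyset$ if and only if $F\in\cF_{k(X)}$.
\end{proposition}

\begin{proof}
Let $X$ be a flag variety of $G$. We use induction on the absolute rank of the anisotropic kernel $G_{an}$. The variety $X$ corresponds to a $\Gamma$-stable set $\Theta$ of vertices of the Dynkin diagram, and $X(F)\neq\emptyset$ exactly when $\Theta$ is disjoint from the diagram of the anisotropic kernel of $G_F$ \cite{Tits}. This kernel is also the anisotropic kernel of $(G_{an})_F$. So $X$ has points over the same fields as the flag variety of $G_{an}$ defined by the vertices of $\Theta$ lying in the diagram of $G_{an}$. The latter is a product of flag varieties of compact simple groups. The classes $\cF_k$ are nested, so it is enough to treat one factor. For a point we take $k=\infty$.

We may thus assume that $G$ is compact, simple and adjoint, and that $\dim X>0$. If $X(F)\ne\emptyset$ then $G_F$ is isotropic, so $F\in\cF_{k(G)}$. For every $F\in\cF_{k(G)}$ we have $X_F\cong X^\xi_F$, where $\xi$ is given by Lemma \ref{lem:compact}. The anisotropic kernel of $G^\xi$ has smaller rank, so $k(X^\xi)$ is defined. Then $k(X)=\min(k(G),k(X^\xi))$ has the required property.
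\end{proof}

\subsection{Motivic decompositions}
Motives of flag varieties over $\R$, and of flag varieties over $\C$ viewed as real varieties, satisfy the Krull--Schmidt theorem \cite[Corollary 2.2]{Kar2}. The \emph{upper motive} $U(Y)$ of such a variety is the indecomposable summand of $M(Y)$ which carries the class $1\in\CH^0(Y)/2$. Put
\[
 R_k=U(P_k),\qquad 1\le k\le\infty .
\]
Thus $R_\infty=M(\Spec\R)$ and $R_1=M(\Spec\C)$. For $2\le k<\infty$, $R_k$ is the Rost motive of the symbol $\rho^k$. Over a field in $\cF_k$ it splits as $\F_2\oplus\F_2\{2^{k-1}-1\}$ \cite{Rost}.

\begin{definition}
A smooth projective real variety $X$ is \emph{of Rost type} if $X_\C$ has a paving by affine spaces and $M(X)$ is a finite direct sum of motives $R_k\{j\}$.
\end{definition}

\begin{theorem}\label{thm:decomp}
Every real flag variety $X$ is of Rost type, and $U(X)\cong R_{k(X)}$.
\end{theorem}

\begin{proof}
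The paving is the Bruhat decomposition. Two flag varieties have isomorphic upper motives if each has a point over the function field of the other \cite[Corollary 2.15]{Kar1}. By Proposition \ref{prop:level} this gives $U(Y)\cong R_{k(Y)}$ for every real flag variety $Y$.

Let $X$ be a flag variety of $G$, and let $E$ be the smallest extension of the base field over which $G$ is of inner type. When the degree of $E$ is a power of $2$, the main theorem of \cite{Kar2} states that each indecomposable summand of $M(X)$ is a Tate twist of $U(Y)$, where $Y$ is a flag variety of $G_L$ for an intermediate field $L$, viewed over the base field. Here $E$ is $\R$ or $\C$, so the theorem applies. If $L=\R$ then $U(Y)\cong R_{k(Y)}$. If $L=\C$ then $M(Y)$ is a sum of twists of $R_1$, so $U(Y)\cong R_1$.
\end{proof}

Applying the theorem to $P_k\times P_l$ shows that $R_k\otimes R_l$ is a sum of motives $R_i\{j\}$ for $k,l\ge2$. This is also clear for $k=1$. So products of varieties of Rost type are of Rost type.

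By a \emph{real toric variety} we mean a real variety $X$ with an action of a real torus $T$ such that $X_\C$ is a toric variety for $T_\C$. We do not require a real point.

\begin{proposition}\label{prop:toric}
A smooth projective real toric variety is of Rost type, and only $R_1$, $R_2$ and $R_\infty$ occur in its motive.
\end{proposition}

\begin{proof}
The paving is the Bia{\l}ynicki-Birula decomposition. Let $\cT$ be the thick subcategory of $DM_{gm}(\R;\F_2)$ generated by the twists of $R_1$, $R_2=M(P_2)$ and $R_\infty$. It is closed under tensor products, because $R_2\otimes R_2\cong R_2\oplus R_2\{1\}$.

The variety $X$ is stratified by complex tori and by torsors under real tori. A real torus is a product of copies of $\mathbb{G}_m$, $R_{\C/\R}\mathbb{G}_m$ and the circle. So a torsor is a product of copies of $\mathbb{G}_m$, $\{x^2+y^2\ne0\}\subset\mathbb{A}^2$, and the curves $\{x^2+y^2=\pm1\}$. The complement of the second is the union of a real point and $\mathbb{G}_{m,\C}$. The curves are obtained by removing $\Spec\C$ from $\mathbb{P}^1$ or from $P_2$. The localization triangles for motives with compact support now show that $M(X)\in\cT$.

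The generators of $\cT$ are Chow motives. By \cite[Theorem 4.3.2, Proposition 5.2.2]{Bon}, $\cT$ has a bounded weight structure whose heart consists of the summands of finite sums of generators, and its inclusion into $DM_{gm}$ respects weights. Each half of a weight structure is characterized by orthogonality to a shift of the other half. So an object of $\cT$ which is a Chow motive lies in the heart of $\cT$. We conclude by the Krull--Schmidt theorem.
\end{proof}

\section{Adams Spectral Sequences and the Comparison Theorem}\label{sec:adams}

In this section we compute the difference between the motivic and Bredon cohomology of a variety of Rost type. We then show that an Adams spectral sequence removes this difference in Chow degrees $\ge-1$.

Taking complex points extends to a symmetric monoidal functor $\Real$ from $\SH(\R)$ to genuine $\Gamma$-spectra, with a right adjoint $\Sing$. One has $\Real(\MGL)=\MR$ by construction, and $\Real$ takes motivic cohomology to Bredon cohomology \cite[\S4]{HO}. The category $\SH(\R)$ is generated by compact dualizable objects, and their realizations are compact. Hence $\Sing\Real(E)\simeq E\wedge\Sing\Real(\one)$ for every $E$. Let $C$ be the cofiber of $\one\to\Sing\Real(\one)$. For smooth $X$ we obtain an exact sequence
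\begin{equation}\label{eq:les}
 \cdots\to E^{p,q}(X)\to\Real(E)^{p,q}(X(\C))\to(E\wedge C)^{p,q}(X)\to E^{p+1,q}(X)\to\cdots .
\end{equation}

\subsection{Motivic and Bredon cohomology}
Put $W(X)=(H\wedge C)^{**}(X)$. Since $H\wedge C$ is an $H$-module, $W$ and the sequence (\ref{eq:les}) for $E=H$ extend to Chow motives \cite{RoO}. The Milnor operation $Q_i$ has bidegree $(2^{i+1}-1,2^i-1)$, so it lowers Chow degree by one. It acts on all terms of (\ref{eq:les}) and commutes with morphisms of Chow motives by Lemma \ref{lem:corr}. Write $Q_I=\prod_{i\in I}Q_i$.

By the Milnor conjecture \cite{Voe2}, the map $H^{p,q}(X)\to H^p_\Gamma(X(\C);\Z/2)$ is bijective for $p\le q$; see \cite[\S5]{HV1}. It sends $\rho$ to $\omega$ and $\tau$ to $1$. Therefore
\begin{equation}\label{eq:borel}
 H^{**}(X)[\tau^{-1}]=H^*_\Gamma(X(\C);\Z/2)[\tau^{\pm1}].
\end{equation}
If $X(\R)=\emptyset$ then $\Gamma$ acts freely, and this ring is also $\uH^{**}(X(\C))$.

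For $1\le k<\infty$ put $B_k=\F_2[\rho,\tau^{\pm1}]/(\rho^{2^k-1})$. The following is \cite[Theorem 5.3]{Y1} (restated in \cite[Theorem 10.1]{Y4}). The case $k=1$ is the equality $H^{**}(\Spec\C)=\F_2[\tau]$.

\begin{theorem}[Yagita]\label{thm:yagita}
For $1\le k<\infty$, $H^{**}(R_k)$ is the $\F_2[\rho,\tau]$-subalgebra of $B_k$ generated by the classes $Q_I(\rho^k\tau^{-1})$ with $I\subseteq\{0,\dots,k-2\}$.
\end{theorem}

By (\ref{eq:borel}), the Bredon cohomology of $R_k$ is $B_k$, the subring of $\uH^{**}(P_k(\C))$ generated by $\rho$ and $\tau^{\pm1}$. Let $\alpha(n)$ be the number of ones in the binary expansion of $n$, and put
\[
 \varphi(j)=2j+k-2-\alpha(j-1),\qquad 1\le j\le 2^{k-1}.
\]

\begin{lemma}\label{lem:basis}
Let $1\le k<\infty$.
\begin{enumerate}
\item For $i\ge k-1$ the operation $Q_i$ is zero on $B_k$. If $I\subseteq\{0,\dots,k-2\}$ and $j=1+\sum_{i\in I}2^i$, then
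\[
 Q_I(\rho^a\tau^{-1})=\rho^{\,a-k+\varphi(j)}\tau^{-j}.
\]
\item $H^{**}(R_k)$ is spanned by the monomials $\rho^a\tau^b$ with $b\ge0$, and the monomials $\rho^a\tau^{-j}$ with $1\le j\le2^{k-1}$ and $a\ge\varphi(j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\ge k-1$, the operation $Q_i$ raises the exponent of $\rho$ by at least $2^k-1$. The total Milnor operation $Q$ of Appendix \ref{app:milnor} is multiplicative and fixes $\rho$. By (\ref{eq:Qtau}) it also fixes $\tau^{2^{k-1}}$ in $B_k$. Writing $\tau^{-1}=\tau^{-2^{k-1}}\prod_{i=0}^{k-2}\tau^{2^i}$, we get
\[
 Q(\tau^{-1})=\tau^{-1}\prod_{i=0}^{k-2}\bigl(1+\rho^{2^{i+1}-1}\tau^{-2^i}\tau_i\bigr).
\]
Since $\sum_{i\in I}(2^{i+1}-1)=2(j-1)-\alpha(j-1)=\varphi(j)-k$, this proves (1).

The generators in Theorem \ref{thm:yagita} are thus the classes $g_j=\rho^{\varphi(j)}\tau^{-j}$. The function $\varphi$ is increasing, so the span in (2) is the $\F_2[\rho,\tau]$-module generated by $1$ and the $g_j$. We check that it contains the products $g_jg_{j'}$. We have $\varphi(2^{k-1})=2^k-1$, and $\varphi(j)\ge2j$ for $j<2^{k-1}$. So $g_jg_{j'}=0$ if $j+j'>2^{k-1}$. Otherwise let $\gamma$ be the number of carries in the binary addition $(j-1)+(j'-1)+1$. The sum is less than $2^{k-1}$, so $\gamma\le k-2$, and
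\[
 \varphi(j)+\varphi(j')-\varphi(j+j')=k-1-\gamma>0 .
\]
Hence $g_jg_{j'}$ is a multiple of $g_{j+j'}$.
\end{proof}

Let $V$ be a bigraded module over the exterior algebra on the $Q_i$, in which each element is killed by almost all $Q_i$. Define its Koszul complex by
\[
 K(V)=V\otimes\F_2[v_0,v_1,\dots],\qquad d=\sum_iQ_i\otimes v_i .
\]
We give each $v_i$ Chow degree zero, so that $d$ lowers Chow degree by one. The functor $K$ is exact.

\begin{proposition}\label{prop:koszul}
If $X$ is of Rost type, then the homology of $K(W(X))$ is concentrated in Chow degrees $\le-2$.
\end{proposition}

\begin{proof}
Tate twists preserve Chow degree, so by Lemma \ref{lem:corr} it is enough to treat $W(R_k)$. The Bredon cohomology of a point is the direct sum of $\F_2[\rho,\tau]$ and of classes $\theta/\rho^a\tau^b$ with $a,b\geq 0$, where $\theta$ has bidegree $(0,-2)$; see \cite{Dug}. So $W(R_\infty)$ is concentrated in Chow degrees $\le-4$.

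Let $k$ be finite. Then $W(R_k)=B_k/H^{**}(R_k)$. By Lemma \ref{lem:basis}(2) it has a basis consisting of the monomials $\rho^a\tau^{-j}$ such that
\[
 1\le j\le2^{k-1},\ \ 0\le a<\varphi(j),\qquad\text{or}\qquad j>2^{k-1},\ \ 0\le a\le 2^k-2 .
\]
Let $V\subseteq W(R_k)$ be the submodule generated under the Milnor operations by the $k$ classes $\rho^a\tau^{-1}$, $0\le a\le k-1$. By Lemma \ref{lem:basis}(1), the classes $Q_I(\rho^a\tau^{-1})$ with $I\subseteq\{0,\dots,k-2\}$ are distinct basis elements. They are exactly those with $j\le2^{k-1}$ whose exponent of $\rho$ lies between $\varphi(j)-k$ and $\varphi(j)-1$. Thus $V$ is free over the exterior algebra on $Q_0,\dots,Q_{k-2}$, and the other $Q_i$ act by zero. Consequently the homology of $K(V)$ is the free $\F_2[v_{k-1},v_k,\dots]$-module on the classes
\[
 Q_0\cdots Q_{k-2}(\rho^a\tau^{-1}),\qquad 0\le a\le k-1 .
\]
These have Chow degree $(a-2)-(k-1)\le-2$.

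It remains to consider $W(R_k)/V$. A basis element with $j\le2^{k-1}$ has $a<\varphi(j)-k\le2j-2$. A basis element with $j>2^{k-1}$ has $a\le2^k-2\le2j-4$. In both cases the Chow degree $a-2j$ is less than $-2$. So $K(W(R_k)/V)$ itself lies in Chow degrees $<-2$, and the long exact homology sequence finishes the proof.
\end{proof}

\subsection{The comparison theorem}
Write $\widehat\pi^{p,q}(X)$ for the motivic stable cohomotopy of $X$ with values in the $(2,\eta)$-completed sphere. Write $\widehat\pi_\Gamma^{p,q}$ for equivariant stable cohomotopy with values in the $2$-completed sphere.

\begin{theorem}\label{thm:main}
Let $X$ be a real flag variety, a smooth projective real toric variety, or more generally a variety of Rost type.
\begin{enumerate}
\item The map $\Omega^q(X)\to\MR^{2q,q}(X(\C))$ is an isomorphism for all $q$.
\item For $r\ge1$, the map $\MGL^{p,q}(X;\Z/2^r)\to\MR^{p,q}(X(\C);\Z/2^r)$ is an isomorphism for $p\le2q$.
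\item The map $\widehat\pi^{p,q}(X)\to\widehat\pi^{p,q}_\Gamma(X(\C))$ is an isomorphism for $p\le2q+1$, and is injective for $p=2q+2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $E$ be $\one$ or $\MGL$, and let $DX$ be the dual of $\Sigma^\infty X_+$. By Lemma \ref{lem:complete}, the $H$-nilpotent completion $(E\wedge C)^\wedge_H$ is the cofiber of
\begin{equation}\label{eq:completed}
 E^\wedge_{2,\eta}\longrightarrow\Sing\bigl(\Real(E)^\wedge_2\bigr).
\end{equation}
The spectrum $H\wedge E$ is a sum of shifts of $H$, and $H_{**}(C\wedge DX)=W(X)$. So the Adams spectral sequence of $E\wedge C\wedge DX$ takes the form
\[
 E_2=\Ext_{\cA}\bigl(H_{**},\,H_{**}E\otimes_{H_{**}}W(X)\bigr)\Longrightarrow\bigl((E\wedge C)^\wedge_H\bigr)^{**}(X),
\]
where $\cA$ is the dual motivic Steenrod algebra. It converges conditionally. By Proposition \ref{prop:koszul} and Lemma \ref{lem:ext}, the $E_2$-term vanishes, in every filtration, in total Chow degrees $\ge-1$. There are then no $\lim^1$ terms in these degrees, and the abutment vanishes in them as well. Hence (\ref{eq:completed}) is bijective on the cohomology of $X$ in Chow degrees $\ge-1$, and injective in Chow degree $-2$. For $E=\one$ this is (3). The spectrum $\MGL$ is $\eta$-complete, since $\eta$ acts on it by zero. So for $E=\MGL$, reducing modulo $2^r$ gives (2).

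To prove (1), fix $q$ and put $D^c(X)=(\MGL\wedge C)^{2q-c,q}(X)$. We have just seen that the cohomology of $X$ with coefficients in $(\MGL\wedge C)/2$ vanishes in Chow degrees $\ge0$. So $D^0(X)$ and $D^1(X)$ are $2$-divisible. Since $\MGL^{2q+1,q}(X)=0$, the sequence (\ref{eq:les}) gives
\[
 D^1(X)\to\Omega^q(X)\xrightarrow{\ \Phi\ }\MR^{2q,q}(X(\C))\to D^0(X)\to0 .
\]
Thus the kernel and cokernel of $\Phi$ are $2$-divisible.

On the other hand, for $X_\C$ viewed as a real variety, $\Phi$ is the map $\Omega^q(X_\C)\to MU^{2q}(X(\C))$. This is bijective, because both sides are free $\Laz$-modules on resolutions of the closures of the cells. The map $\Phi$ commutes with restriction and transfer along $X_\C\to X$. Their composite is multiplication by the class of $\Spec\C$ in $\Omega^0(\Spec\R)=\Z$, which is $2$. So the kernel and cokernel of $\Phi$ are also killed by $2$, and they vanish.
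\end{proof}

\begin{corollary}\label{cor:lift}
If $X$ is of Rost type, then
\[
 \CH^*(X)\cong\MR^{2*,*}(X(\C))\otimes_{\Laz}\Z .
\]
A class in $H^{2q}_\Gamma(X(\C);\Z(q))$ is algebraic if and only if it is in the image of $\MR^{2q,q}(X(\C))$.
\end{corollary}

\begin{proof}
Use Theorem \ref{thm:main}(1), the equality $\Omega^*(X)\otimes_\Laz\Z=\CH^*(X)$, and the naturality of realization with respect to the Thom map $\MGL\to H\Z$.
\end{proof}

\begin{remark}
Motivic cohomology itself does not satisfy the analogue of Theorem \ref{thm:main}(2). For the conic $P_2$, the class $\rho\tau^{-1}$ is already missed in bidegree $(1,0)$. For $k\ge3$, the class $\rho^2\tau^{-1}$ of bidegree $(2,1)$ is a nonzero element of $W(R_k)$ of Chow degree zero.
\end{remark}

\section{The Real Integral Hodge Conjecture and Computations}\label{sec:hodge}

In this section we compute the defect of the real integral Hodge conjecture for varieties of Rost type, and express its vanishing for flag varieties in terms of the group. We first observe that the motivic decomposition can be read from the topology.

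\begin{proposition}\label{prop:module}
If $M(X)\cong\bigoplus_aR_{k_a}\{j_a\}$, then as a graded $\F_2[\omega]$-module
\[
 H^*_\Gamma(X(\C);\Z/2)\cong\bigoplus_a\F_2[\omega]/(\omega^{2^{k_a}-1})\cdot u_a,
\]
where $u_a$ is an algebraic class of degree $2j_a$, and the summand is free when $k_a=\infty$. In particular this module determines $M(X)$. If $X$ is a flag variety, then $\omega^n=0$ on $X(\C)$ if and only if $n\ge2^{k(X)}-1$.
\end{proposition}

\begin{proof}
This follows from (\ref{eq:borel}) and Theorem \ref{thm:yagita}. For a flag variety, the summand generated by $1$ comes from $U(X)\cong R_{k(X)}$.
\end{proof}

\begin{corollary}
Let $X$ and $Y$ be real flag varieties. If there is a continuous $\Gamma$-equivariant map $Y(\C)\to X(\C)$, then there is a rational map $Y\dashrightarrow X$ over $\R$.
\end{corollary}

\begin{proof}
A power of $\omega$ which vanishes on $X(\C)$ also vanishes on $Y(\C)$. So $k(Y)\le k(X)$, and $\R(Y)\in\cF_{k(Y)}\subseteq\cF_{k(X)}$.
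\end{proof}

We recall the conjecture from \cite[\S\S1--2]{BW1}. Given $x\in H^{2q}_\Gamma(X(\C);\Z(q))$, write the restriction to $X(\R)$ of its mod $2$ reduction as $\sum_ix_i\omega^{2q-i}$, with $x_i\in H^i(X(\R);\Z/2)$. By a theorem of Kahn and Krasnov, an algebraic class satisfies
\begin{equation}\label{eq:KK}
 x_i=0\ \text{ for }i<q,\qquad x_{q+i}=Sq^i(x_q)\ \text{ for }i\ge0 .
\end{equation}
Let $\mathrm{Hdg}^{2q}(X)_0$ be the group of classes which satisfy (\ref{eq:KK}) and whose image in $H^{2q}(X(\C);\C)$ has type $(q,q)$. The second condition is automatic for varieties of Rost type. Put
\[
 Z^{q}(X)=\operatorname{coker}\bigl(\CH^q(X)\to\mathrm{Hdg}^{2q}(X)_0\bigr).
\]
The real integral Hodge conjecture in codimension $q$ is the statement that $Z^q(X)=0$.

\begin{theorem}\label{thm:defect}
Let $X$ be of Rost type. Then the cycle map $\CH^q(X)\to H^{2q}_\Gamma(X(\C);\Z(q))$ is injective, and $Z^q(X)$ is an $\F_2$-vector space. Its dimension is the number of summands $R_k\{j\}$ of $M(X)$ with $k<\infty$ for which $i=q-j$ satisfies
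\[
 i\text{ is even},\qquad 0<i<2^{k-1},\qquad 2^{k-1}-i\text{ is not a power of }2 .
\]
In particular, $Z^q(X)=0$ for all $q$ if and only if no $R_k$ with $4\le k<\infty$ occurs in $M(X)$.
\end{theorem}

\begin{proof}
The group $\CH^q(X_\C)\cong H^{2q}(X(\C);\Z)$ is torsion free, and the kernel of $\CH^q(X)\to\CH^q(X_\C)$ is killed by $2$. By Theorem \ref{thm:yagita}, $H^{**}(X)$ has no $\tau$-torsion, so the cycle map is injective modulo $2$. A cycle $z$ with trivial class is therefore of the form $2z'$. Then $z'_\C=0$, and so $z=2z'=0$.

Twice any class in $H^{2q}_\Gamma(X(\C);\Z(q))$ is a transfer from $X_\C$, and hence is algebraic. So we may compute $Z^q(X)$ inside $H^{2q}_\Gamma(X(\C);\Z/2)$. Identify this group with the part of bidegree $(2q,q)$ in (\ref{eq:borel}). Since $X(\C)$ has no odd cohomology, $H^{2q+1}_\Gamma(X(\C);\Z(q))$ is killed by $2$ and injects into mod $2$ cohomology. It follows that a mod $2$ class lifts to $\Z(q)$ if and only if it is killed by the Bockstein $Q_0$. Both the kernel of $Q_0$ and the subgroup of algebraic classes decompose according to the summands of $M(X)$.

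Consider a summand $R_k\{j\}$ with $k<\infty$, and put $i=q-j$. It contributes the class $y_i=\rho^{2i}\tau^{-i}\in B_k$ if $0\le i<2^{k-1}$, and nothing otherwise. We have $Q_0y_i=i\rho^{2i+1}\tau^{-i-1}$. So $y_i$ is integral exactly when $i$ is even or $i=2^{k-1}-1$. The class $y_0$ is algebraic. For $i>0$, Lemma \ref{lem:basis} shows that $y_i$ is algebraic exactly when $2i\ge\varphi(i)$, that is, $\alpha(i-1)\ge k-2$. Since $\alpha(i-1)+\alpha(2^{k-1}-i)=k-1$, this means that $2^{k-1}-i$ is a power of $2$ (possibly $1$). All of these classes are killed by a power of $\omega$. They therefore restrict to zero in the free module $H^*(X(\R);\Z/2)[\omega]$, and satisfy (\ref{eq:KK}). This accounts for the classes listed in the theorem.

It remains to show that the summands $R_\infty\{j_a\}$ contribute nothing. Their generators $u_a$ are algebraic. By (\ref{eq:KK}) the restriction of $u_a$ to $X(\R)$ is $\sum_iSq^i(b_a)\omega^{j_a-i}$ for some $b_a\in H^{j_a}(X(\R);\Z/2)$. By the localization theorem, the kernel of restriction to $X(\R)$ consists of $\omega$-power torsion. Hence the classes $b_a$ of a given degree are linearly independent. Now let
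\[
 x=\sum_{a\in A}\omega^{2(q-j_a)}u_a
\]
for a nonempty set $A$ of such summands with $j_a\le q$, and let $j$ be the least of the $j_a$. Then $x_j=\sum_{a\in A,\,j_a=j}b_a$ is nonzero. If $x$ satisfies (\ref{eq:KK}) then $j=q$, so $x$ is algebraic.

Finally, no integer $i$ meets the three conditions if $k\le3$, and $i=2$ meets them if $k\ge4$.
\end{proof}

\begin{corollary}
Smooth projective real toric varieties satisfy the real integral Hodge conjecture in every codimension. Real flag varieties satisfy it for cycles of dimension at most $4$.
\end{corollary}

\begin{proof}
The first statement follows from Proposition \ref{prop:toric}. For the second, a summand $R_k\{j\}$ has $j+2^{k-1}-1\le\dim X$. If it contributes to $Z^q(X)$ then $2^{k-1}-(q-j)\ge6$, so $\dim X-q\ge5$.
\end{proof}

\begin{theorem}\label{thm:class}
Let $X$ be a flag variety of a semisimple real group $G$ which acts with finite kernel. The real integral Hodge conjecture fails for $X$ in some codimension if and only if both of the following hold:
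\begin{enumerate}
\item $\omega^7\neq0$ in $H^7_\Gamma(X(\C);\Z/2)$, or equivalently $X$ has a point over the extensions of $\R$ of level $8$;
\item the anisotropic kernel of $G$ has a simple factor of type $SO(n)$ with $n\ge9$, $SU(n)$ with $n\ge5$, $Sp(n)$ with $n\ge3$, $F_4$, $E_6$, $E_7$ or $E_8$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F=\R(P_4)$, a field of level $8$. Both forms of (1) say that $k(X)\ge4$, that is, $X(F)\neq\emptyset$. The groups in (2) are the compact simple groups $G'$ with $k(G')\ge4$. So by Lemma \ref{lem:compact}, (2) says that the split rank of $G_F$ is larger than that of $G$.

For a Chow motive $M$ over a field, let $t(M)$ be the sum over $j$ of the ranks of the composition pairings
\[
 \Hom(\F_2\{j\},M)\times\Hom(M,\F_2\{j\})\to\F_2 .
\]
This number is additive in $M$. It vanishes on summands of the motive of a variety with no closed point of odd degree. Over $\R$ we thus have $t(R_k)=0$ for finite $k$. Over $F$ we have $t(R_k)=0$ for $k\le3$, by Springer's theorem on odd degree extensions, and $t(R_k)=2$ for $4\le k<\infty$. By Theorem \ref{thm:defect}, the conjecture fails for $X$ if and only if $t(M(X_F))>t(M(X))$.

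Choose maximal split tori $S_\R\subseteq G$ and $S_F\subseteq G_F$, with $S_F$ containing the base change of $S_\R$. Let $L$ be $\R$ or $F$. For a cocharacter $\lambda$ of $S_L$ write $P(\lambda)$ for the associated parabolic subgroup, and let $\Sigma_L\subseteq X(L)$ be the finite set of points of this form. We claim that
\begin{equation}\label{eq:count}
 t(M(X_L))=|\Sigma_L| .
\end{equation}
The motive of $X_L$ is a sum of twists of the motives of the connected components of the fixed locus of $S_L$ \cite[\S3]{Bro}. A point of $\Sigma_L$ is an isolated fixed point, since $\lambda$ has no zero weight on its tangent space. Conversely, let $z$ be a fixed point defined over an extension $L'/L$ of odd degree. Then $s(L')=s(L)$ by Springer's theorem. Neither field contains $\C$, and by Proposition \ref{prop:level} the same flag varieties of $G$ have points over both. So $G_L$ and $G_{L'}$ have the same Tits index, and $S_L$ remains a maximal split torus over $L'$. A parabolic subgroup containing a maximal split torus is $P(\lambda)$ for a cocharacter $\lambda$ of that torus \cite{BT}. Hence $z\in\Sigma_L$. The remaining components therefore have no closed point of odd degree, which proves (\ref{eq:count}).

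We have $\Sigma_\R\subseteq\Sigma_F$, and we must decide when the inclusion is strict. If (1) fails then both sets are empty. If (2) fails then the two tori agree, so the sets are equal. Suppose now that (1) and (2) hold and that $\Sigma_\R=\Sigma_F$. By (1) there is a point $P(\lambda)\in\Sigma_F$. By (2) the centralizer $N$ of $S_\R$ has a nonzero root $\beta$ relative to $S_F$, and $-\beta$ is also a root of $N$. For each $w$ in the relative Weyl group of $G_F$, the subgroup $P(w\lambda)$ lies in $\Sigma_F=\Sigma_\R$, so it contains $N$. Hence $\langle\beta,w\lambda\rangle=0$ for all $w$. The root $\beta$ belongs to an $F$-simple factor of $G_F$. The relative root system of this factor is irreducible, so it lies in the span of the Weyl orbit of $\beta$. Thus $\lambda$ centralizes this factor. The factor is then a normal subgroup contained in $P(\lambda)$, so it acts trivially on $X$. This contradicts the finiteness of the kernel.
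\end{proof}

\begin{example}
Let $X$ be the quadric of signature $(10,1)$. It is rational over $\R$, and the anisotropic kernel of $SO(10,1)$ is $SO(9)$. Its motive is $R_\infty\oplus M(P_4)\{1\}\oplus R_\infty\{9\}$, which contains $R_4\{1\}$. So $Z^3(X)\ne0$.
\end{example}

\begin{example}
Let $X$ be the variety of Borel subgroups of the compact group $SO(n)$, $n\ge5$. Over a field of level $8$, the dimension of the anisotropic part of $n\langle1\rangle$ is the distance from $n$ to $16\Z$. The group is quasi-split exactly when this is at most $2$. So the conjecture fails for $X$ if and only if $n\equiv0,\pm1,\pm2\pmod{16}$.
\end{example}

\begin{example}
Let $X$ be a flag variety of positive dimension of the compact $E_8$, and let $\chi$ be the Euler characteristic of $X(\C)$. The group is of inner type, and it splits as soon as it is isotropic. So all such varieties have $k(X)=5$, and the proof of Theorem \ref{thm:decomp} shows that $M(X)$ is a sum of $\chi/2$ twists of $R_5$. Each contributes the four values $i=2,4,6,10$. Hence $\bigoplus_qZ^q(X)\cong(\Z/2)^{2\chi}$. By Corollary \ref{cor:lift}, none of these non-algebraic classes lifts to Real cobordism.
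\end{example}

\appendix

\section{Milnor Operations}\label{app:milnor}

By \cite[\S12]{Voe1} the dual motivic Steenrod algebra over $\R$ is
\[
 \cA=H_{**}[\tau_0,\tau_1,\dots,\xi_1,\xi_2,\dots]\big/\bigl(\tau_i^2+(\tau+\rho\tau_0)\xi_{i+1}+\rho\tau_{i+1}\bigr).
\]
The right unit fixes $\rho$ and sends $\tau$ to $\tau+\rho\tau_0$. Each $\tau_i$ has Chow degree $1$, and each $\xi_i$ has Chow degree $0$. The quotient
\[
 \cE=\cA/(\xi_1,\xi_2,\dots)=H_{**}[\tau_0,\tau_1,\dots]/(\tau_i^2+\rho\tau_{i+1})
\]
is a Hopf algebroid in which the $\tau_i$ are primitive. It is free over $H_{**}$ on the monomials $\tau_I=\prod_{i\in I}\tau_i$. The coaction of $\cE$ on the homology of a motivic spectrum is $x\mapsto\sum_I\tau_I\otimes Q_I(x)$. The Cartan formula \cite[\S13]{Voe1} says that the total operation $Q(x)=\sum_IQ_I(x)\tau_I$ is multiplicative, where $\tau_i^2=\rho\tau_{i+1}$. Repeated squaring of $Q(\tau)=\tau+\rho\tau_0$ gives
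\begin{equation}\label{eq:Qtau}
 Q(\tau^{2^i})=\tau^{2^i}+\rho^{2^{i+1}-1}\tau_i .
\end{equation}

\begin{lemma}\label{lem:corr}
For any motivic spectrum $A$, the maps on $(H\wedge A)$-cohomology induced by morphisms of Chow motives commute with the $Q_i$.
\end{lemma}

\begin{proof}
A morphism $M(Y)\{a\}\to M(Y')\{b\}$ is given by a class $u\in H_{**}(DY\wedge Y'_+)$ of Chow degree zero. It acts on $H_{**}(DY'\wedge A)$ by multiplication with $u$, followed by the evaluation map $Y'_+\wedge DY'\to\one$. The evaluation is a map of spectra, so it commutes with $Q_i$. By Atiyah duality and the Thom isomorphism, $H_{**}(DY\wedge Y'_+)$ is the motivic cohomology of $Y\times Y'$, with the same Chow grading. It therefore vanishes in negative Chow degrees. So $Q_I(u)=0$ for $I\neq\emptyset$, and by the Cartan formula multiplication by $u$ commutes with $Q_i$.
\end{proof}

A class in $\Ext^s$ of internal Chow degree $c$ is said to have \emph{total} Chow degree $c-s$.

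\begin{lemma}\label{lem:ext}
Let $V$ be an $\cA$-comodule such that $K(V)$ has no homology in Chow degrees $\ge-1$. Then for $E=\one$ and $E=\MGL$, the group $\Ext_\cA(H_{**},H_{**}E\otimes_{H_{**}}V)$ vanishes in total Chow degrees $\ge-1$.
\end{lemma}

\begin{proof}
The primitives of an $\cE$-comodule are the elements killed by all $Q_i$. This is the homology of $K$ in polynomial degree zero. An extended comodule $\cE\otimes_{H_{**}}N$ is $\bigoplus_I\tau_I\otimes N$, and $Q_i$ acts by deleting $\tau_i$. So its Koszul complex has no homology in positive polynomial degree. Applying $K$ to the cobar resolution of $V$ then identifies $\Ext_\cE(H_{**},V)$ with the homology of $K(V)$. The variable $v_i$ corresponds to $[\tau_i]$, which has total Chow degree zero, so the gradings agree.

Let $\cP=H_{**}[\xi_1,\xi_2,\dots]=\cA\,\square_\cE\,H_{**}$. By change of rings,
\[
 \Ext_\cA(H_{**},\cP\otimes_{H_{**}}V)\cong\Ext_\cE(H_{**},V).
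\]
The comodule $H_{**}\MGL$ is a direct sum of shifts of $\cP$ of Chow degree zero \cite[Theorem 6.5]{Hoy}. This proves the lemma for $\MGL$.

For $E=\one$, tensor $V$ with the resolution $H_{**}\to\cP\to\cP^{\otimes2}\to\cdots$, which is split over $H_{**}$. We get a first quadrant spectral sequence
\[
 E_1^{n,s}=\Ext^s_\cE(H_{**},\cP^{\otimes n}\otimes_{H_{**}}V)\Longrightarrow\Ext^{n+s}_\cA(H_{**},V).
\]
As an $\cE$-comodule, $\cP^{\otimes n}$ is free over $H_{**}$ on primitive classes of Chow degree zero. So the $n$th column contributes only to total Chow degrees $\le-2-n$.
\end{proof}

\section{Completions}

The $H$-nilpotent completion of a motivic spectrum $A$ is $A^\wedge_H=\Tot(H^{\wedge\bullet+1}\wedge A)$. We define $\uH$-nilpotent completion of $\Gamma$-spectra in the same way.

\begin{lemma}\label{lem:complete}
For $E=\one$ and $E=\MGL$ there is a cofiber sequence
\[
 E^\wedge_{2,\eta}\to\Sing\bigl(\Real(E)^\wedge_2\bigr)\to(E\wedge C)^\wedge_H .
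\]
\end{lemma}

\begin{proof}
We complete the cofiber sequence $E\to\Sing\Real(E)\to E\wedge C$. Since $E$ is connective, $E^\wedge_H=E^\wedge_{2,\eta}$; see \cite{HKO} and \cite[Theorem 2.2]{BO}. The functor $\Sing$ commutes with limits and satisfies the projection formula. So the completion of the middle term is $\Sing(\Real(E)^\wedge_{\uH})$.

It remains to see that $Y^\wedge_{\uH}=Y^\wedge_2$ for $Y=\Real(E)$. This is the convergence of the equivariant Adams spectral sequence of \cite[\S6]{HK1}, and we recall the reason. Let $I$ be the fiber of the unit of $\uH$, and consider the tower $\{I^{\wedge s}\wedge Y/2\}_s$. The underlying spectrum and the geometric fixed points of $Y$ are connective. Those of $\uH$ are connective rings with $\pi_0=\F_2$. By \cite[\S6]{Bou}, the underlying tower and its geometric fixed points have pro-trivial homotopy groups. The same then holds for its homotopy orbits, since the terms are connective, and for its fixed points, by isotropy separation. Thus $Y\to Y^\wedge_{\uH}$ is an equivalence modulo $2$, and its target is $2$-complete.
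\end{proof}

\end{document}
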